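\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Fourier Frames on Nonlinear Cantor Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the Hausdorff measure on the set of continued fractions with partial quotients in a given finite set, or on the limit set of a Fuchsian Schottky group. We prove that $\mu$ can be multiplied by a positive function, equal to $1$ outside a set of arbitrarily small measure, so that the resulting measure has a Fourier frame. In particular $\mu$ has Fourier frames on compact sets of almost full measure. The same holds for every Ahlfors regular measure on the line, of dimension strictly between $0$ and $1$, whose sceneries converge and which overlaps only finitely many of its isometric copies. The construction combines random weights with the fractal uncertainty principle. For the middle-third Cantor measure no such correction is possible: no nonzero measure that is absolutely continuous with respect to it has a frame measure.
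\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Plancherel's theorem computes the norm of a function from its Fourier transform. For a singular measure $\mu$ on $\br$ one looks for a substitute, that is, a measure $\nu$ and constants $A,B>0$ with
\begin{equation}\label{eq:frame}
A\|f\|_{L^2(\mu)}^2\le\int|\widehat{f\,d\mu}(\xi)|^2\,d\nu(\xi)\le B\|f\|_{L^2(\mu)}^2\qquad(f\in L^2(\mu)),
\end{equation}
where $\widehat{f\,d\mu}(\xi)=\int f(x)e^{-2\pi i\xi x}\,d\mu(x)$. Dutkay, Han and Weber \cite{DHW14} called such a $\nu$ a \emph{frame measure}. If $\nu$ is the counting measure of a set $\Lambda$, then the exponentials with frequencies in $\Lambda$ form a \emph{Fourier frame}, and every $f\in L^2(\mu)$ has a stable Fourier expansion. The basic problem is to decide which fractals carry such expansions.

The first examples were the orthonormal bases of Jorgensen and Pedersen \cite{JP98}, extended to all Hadamard triples in \cite{DHL19}. Lai and Wang \cite{LW17} built infinite convolutions that have frames but no orthonormal basis of exponentials. Obstructions come from non-uniformity \cite{DL14}, from mixed dimensions \cite{Lev18} and from curvature \cite{ILLW22}, and they occur for large classes of Salem measures \cite{LL25}. The question that motivated \cite{DHW14}, asked by Strichartz \cite{Str00}, was whether the middle-third Cantor measure $\mu_3$ has a Fourier frame. It was answered negatively in 2026 by de Dios Pont, Liehr and Taylor \cite{DLT26} and by Fu, Song and Wang \cite{FSW26}. Further results on self-similar measures with a single contraction ratio are in \cite{FW26,WT26}.

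The constructions just mentioned depend on a product formula for $\widehat\mu$. The nonlinear Cantor sets of number theory and hyperbolic geometry have no such formula, and almost nothing is known about the zeros of their Fourier transforms. To our knowledge, no Fourier frame has been found for any measure equivalent to Hausdorff measure on one of these sets.

We construct such frames. Let $X\subset\br$ be any of the following:
\begin{itemize}
\item the set of continued fractions with partial quotients in a finite set with at least two elements;
\item the limit set of a Fuchsian Schottky group;
\item the image under $x\mapsto1/(p-x)$ of any non-lattice analytic regular Cantor set, for all but countably many $p$ outside its convex hull.
\end{itemize}
Let $\mu$ be the Hausdorff measure on $X$ in its dimension. We prove in Theorem \ref{th:examples} that \emph{for every $\epsilon>0$ there is a function $\psi:X\to(0,1]$, equal to $1$ outside a set of measure less than $\epsilon$, such that $\psi\,d\mu$ has a Fourier frame.} This follows from Theorem \ref{th:main}, a general result whose hypotheses are purely geometric. Its form recalls Menshov's correction theorem for Fourier series. We do not know whether one can take $\psi\equiv1$. The conclusion is nevertheless false for $\mu_3$, even on a part of it (Theorem \ref{th:cantor}). Thus the obstruction behind Strichartz's question survives every change of density, while on these nonlinear sets any obstruction is removed by an arbitrarily small one.

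Here is the idea, in the case where $\mu$ is singular to all its other isometric copies. It suffices to approximate each functional $|\ip{g}{u}|^2$, in operator norm, by an integral $\int|\widehat{g\,d\mu}|^2d\nu$, and then to sum over an orthonormal basis of functions $u$. We remove a sparse random family of short intervals from $X$, and favor those frequencies at which the removed part of $u\,d\mu$ has an unusually large Fourier transform. On the remaining set this singles out the direction $u$. The danger is that some other function on the remaining set may imitate the holes. The fractal uncertainty principle of Bourgain and Dyatlov \cite{BD18} rules this out.

Section \ref{sec:scen} contains the geometric estimates and Section \ref{sec:fup} the application of the uncertainty principle. The random weights are analyzed in Section \ref{sec:random}, and the frame is assembled in Section \ref{sec:main}. The last section treats the examples and $\mu_3$. We first fix the terminology.

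\begin{definition}
Let $0<s<1$ and $B(x,t)=[x-t,x+t]$. A probability measure $\mu$ on $\br$ with compact support $X$ is \emph{$s$-regular} if, for some $C_0\ge1$,
\[
C_0^{-1}t^s\le\mu(B(x,t))\le C_0t^s\qquad(x\in X,\ 0<t\le1).
\]
Such a measure is comparable to $\mathcal H^s|_X$. A \emph{symmetry} of $\mu$ is an isometry $\gamma$ of $\br$ with $\mu(X\cap\gamma^{-1}X)>0$. We denote the set of symmetries by $\G$. It contains the identity and is closed under inversion.
\end{definition}

\begin{definition}
Let $\M$ be the set of Radon measures $m$ on $\br$ with $m(B(y,t))\le2C_0t^s$ for all $y\in\br$ and $t>0$. It is compact and metrizable in the vague topology. The \emph{scenery} of $\mu$ at $x$ and scale $r$ is the measure $\mu_{x,r}(A)=r^{-s}\mu(x+rA)$, which belongs to $\M$ (compare \cite{BF97}). We say that \emph{the sceneries converge} if there is a probability measure $P$ on $\M$ such that
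\begin{equation}\label{eq:scen}
\lim_{r\to0}\int f(x)\Phi(\mu_{x,r})\,d\mu(x)=\int f\,d\mu\int\Phi\,dP\qquad(f\in C(X),\ \Phi\in C(\M)).
\end{equation}
\end{definition}

\begin{remark}\label{rm:disc}
A finite measure with a $\sigma$-finite frame measure has a Fourier frame. Indeed, Freeman and Speegle \cite{FS19} proved that every bounded continuous frame over a $\sigma$-finite measure can be sampled to give a discrete frame. The upper frame bound limits the number of repetitions of a frequency, so repetitions can be discarded. Note also that a frame measure for a measure is one for each of its nonzero restrictions.
\end{remark}

\section{Sceneries and overlaps}\label{sec:scen}

In Sections \ref{sec:scen}--\ref{sec:main} we assume that $\mu$ is $s$-regular, that its sceneries converge, and that $\G$ is finite. Constants $C$ depend only on $\mu$. In this section we discretize $\mu$ and show that an isometry far from $\G$ produces little overlap.

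Since the limit \eqref{eq:scen} is taken over all $r\to0$, the measure $P$ is invariant under the dilations $m\mapsto t^{-s}m(t\,\cdot)$. Hence $\bar m=\int m\,dP(m)$ satisfies $\bar m(tA)=t^s\bar m(A)$, so it is a multiple of $|y|^{s-1}dy$ on each half-line. Each $m\in\supp P$ is a limit of sceneries with $r\to0$. Therefore $0\in\supp m$, and $m(B(y,t))\ge C_0^{-1}t^s$ for all $y\in\supp m$ and $t>0$.

For $\gamma\in\G$ put $\mu^\gamma(A)=\mu(\gamma A)$, and let $p_\gamma$ be the density of the part of $\mu^\gamma$ that is absolutely continuous with respect to $\mu$. It is bounded and vanishes off $\gamma^{-1}X$. By the differentiation theorem, $|\mu^\gamma-p_\gamma(x)\mu|(B(x,t))=o(t^s)$ for $\mu$-a.e.\ $x$. Also \eqref{eq:scen} extends to $f\in L^1(\mu)$. Consequently, as $r\to0$,
\begin{equation}\label{eq:joint}
\text{the $\mu$-law of }(x,\mu_{x,r},\mu^\gamma_{x,r})\text{ tends to the $\mu\times P$-law of }(x,m,p_\gamma(x)m).
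\end{equation}

Fix $K\ge1$, let $r$ be small, and put
\[
\rho=Kr,\qquad n=\lceil\rho^{-s}\rceil .
\]

\begin{lemma}\label{lem:sites}
For each small $r$ there are points $x_1,\dots,x_n\in X$ with the following properties.
\begin{enumerate}
\item Every interval of length $\rho$ contains at most $C$ of them.
\item Put $m_i=\mu_{x_i,r}$ and $m_i^\gamma=\mu^\gamma_{x_i,r}$. For each $\gamma\in\G$, the empirical distribution of $(x_i,m_i,m_i^\gamma)$ tends, as $r\to0$, to the limit in \eqref{eq:joint}.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the convex hull of $X$ into $n$ consecutive intervals of measure $1/n$. Choose one point from each, independently, according to the normalized restriction of $\mu$. An interval of length $\rho$ has measure at most $C/n$, which gives (1). The empirical average of a continuous test function has the same mean as in \eqref{eq:joint}, and variance $O(1/n)$. So (2) holds in probability, and we fix a suitable realization for each $r$.
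\end{proof}

By (1) and lower regularity, $\sum_iG(x_i)\le Cn\int\sup_{B(x,\rho)}G\,d\mu(x)$ for every $G\ge0$.

\begin{lemma}\label{lem:count}
There is $c\in(0,1/2)$ such that, for each $A\ge1$, all $t\in\br$ and all choices of signs,
\[
\sum_{i,l}\mu\bigl(B(t\pm x_i\pm x_l,A\rho)\bigr)\lesssim_An^{1-2c}.
\]
\end{lemma}

\begin{proof}
Dyatlov and Zahl \cite{DZ16} (see also \cite[Theorem 1.3]{CT21}) proved that, for some $\beta_0>0$, the set $\{|y_1+y_2-y_3-y_4|\le\rho\}$ has $\mu^4$-measure $O(\rho^{s+\beta_0})$. Thus $\rho\int_{|\xi|\le1/\rho}|\widehat\mu|^4\lesssim\rho^{s+\beta_0}$. Regularity gives $\rho\int_{|\xi|\le1/\rho}|\widehat\mu|^2\lesssim\rho^s$. Using a Fej\'er kernel as a majorant, and then the Cauchy--Schwarz inequality, we bound the sum by a multiple of
\[
n^2\mu^3\{|y_1\mp y_2\mp y_3-t|\le(A+2)\rho\}\lesssim_An^2\rho\int_{|\xi|\le1/\rho}|\widehat\mu|^3\lesssim n^2\rho^{s+\beta_0/2}.\qedhere
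\]
\end{proof}

Every isometry has the form $a\mapsto\pm a+z$. The distance between two isometries is $|z-z'|$ if they have the same orientation, and $\infty$ otherwise. Define the \emph{overlap} of $\gamma$ by
\[
O_r(\gamma)=\sum_i\mu\bigl(B(\gamma x_i,6\rho)\bigr).
\]

\begin{proposition}\label{pr:far}
$\displaystyle\lim_{L\to\infty}\limsup_{r\to0}\ \sup\{O_r(\gamma):\dist(\gamma,\G)\ge L\rho\}=0.$
\end{proposition}

\begin{proof}
Otherwise there are $\eta>0$, $\rho_j\to0$ and $\gamma_j$ such that $\dist(\gamma_j,\G)/\rho_j\to\infty$ and the sets $F_j=\{x\in X:\dist(\gamma_jx,X)\le7\rho_j\}$ have measure at least $\eta$. We may assume that $\gamma_j\to\gamma$. Then $\limsup F_j\subset X\cap\gamma^{-1}X$, so $\gamma\in\G$. Write $\gamma_jx=\gamma(x+z_j)$, where $z_j\to0$ and $|z_j|/\rho_j\to\infty$. Suppose, say, that $z_j>0$.

Fix $0<b<1/4$. For large $j$ and $x\in F_j$, lower regularity gives $\mu^\gamma_{x,z_j}(B(1,2b))\ge C_0^{-1}b^s$. Integrating in $x$ and using \eqref{eq:joint}, we get
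\[
\eta C_0^{-1}b^s\le\|p_\gamma\|_\infty\,\bar m(B(1,2b))\le Cb .
\]
This is false for small $b$, because $s<1$.
\end{proof}

\section{Dilation averages and the uncertainty principle}\label{sec:fup}

This section shows that one convolution cannot move a typical piece of the scenery onto another part of the scenery.

Fix an even function $\varphi_0\in C_c^\infty(-1,1)$ with $\varphi_0\ge0$, $\varphi_0(0)>0$ and $\int\varphi_0=1$. Put $\varphi=\varphi_0-\ell^{-1}\varphi_0(\cdot/\ell)$. Then $\varphi$ is even, is supported in $[-\ell,\ell]$, and has integral zero. We take $\ell$ so large that
\begin{equation}\label{eq:phi}
\int(\varphi*\varphi_0)(w-a)\,dm(w)\ge C^{-1}\qquad(m\in\supp P,\ a\in\supp m).
\end{equation}
This is possible since the second term of $\varphi$ contributes $O(\ell^{s-1})$. Fix also $\theta\in C_c^\infty(-1,1)$ with $0\le\theta\le1$ and $\theta=1$ on $[-\frac12,\frac12]$, and write $\theta_K=\theta(\cdot/K)$. For $K\ge\ell$ and $h\in L^2(\br)$ let
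\[
\E_K(h)=K^{-s}\iint\bigl|(\theta_Km)*\varphi*h\bigr|^2\,dm\,dP(m).
\]

We use the fractal uncertainty principle in the following form \cite[Proposition 4.3]{BD18}. Let $Y,Y'\subset\br$ be supports of measures that satisfy the two regularity inequalities on scales up to $1$, with exponent $s<1$. Let $\Psi$ be real and smooth on an open set $U\subset\br^2$, with $\partial_v\partial_a\Psi\ne0$, and let $b\in C_c^\infty(U)$. Then for $0<\hbar<1$ the operator
\[
F\mapsto\hbar^{-1/2}\int e^{i\Psi(v,a)/\hbar}b(v,a)F(a)\,da
\]
has norm $O(\hbar^\beta)$ from $L^2(Y+B(0,\hbar))$ to $L^2(Y'+B(0,\hbar))$. Here $\beta>0$ depends only on $s$ and the regularity constant, and the implied constant depends in addition only on $\Psi$ and $b$. We may assume that $\beta<1-s$.

\begin{lemma}\label{lem:osc}
Let $m$ or its reflection belong to $\supp P$. Let $|f|\le\one_{[-1,1]}$, $H\ge1$, $\lambda\in\br$ and $R=1+|\lambda|/H$. Then
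\[
N(\lambda):=\int_{2H}^{16H}\Bigl|\int(w-a)^{i\lambda}f(a)\,dm(a)\Bigr|^2dm(w)\le H^sR^{1-2s}\min(C,\,C_HR^{-2\beta}).
\]
\end{lemma}

\begin{proof}
The estimate is trivial for bounded $R$. So, after a conjugation, assume that $\lambda>0$ and that $\hbar=H/\lambda$ is small. Put
\[
m'=H^{-s}m(H\,\cdot),\qquad\Psi(v,a)=H\log\Bigl(1-\frac a{Hv}\Bigr),\qquad g(v)=\int e^{i\Psi(v,a)/\hbar}f(a)\,dm(a).
\]
Near $[2,16]\times[-1,1]$ all derivatives of $\Psi$ are bounded uniformly in $H$, and $\partial_v\partial_a\Psi=(v-a/H)^{-2}$ is comparable to $1$. Let $Y'_\hbar$ be the $\hbar$-neighborhood of $[2,16]\cap\supp m'$. The Sobolev inequality on intervals of length $\hbar$ gives
\[
N(\lambda)=H^s\int_2^{16}|g|^2\,dm'\le CH^s\hbar^{s-1}J,\qquad J=\int_{Y'_\hbar}\bigl(|g|^2+|\hbar g'|^2\bigr)\,dv .
\]
Replace $Y'_\hbar$ by a smooth cutoff, expand the squares and integrate by parts twice in $v$. This gives
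\[
J\le C\iint_{[-1,1]^2}(1+|a-a'|/\hbar)^{-2}\,dm(a)\,dm(a')\le C\hbar^s,
\]
which proves the first bound.

For the second, use the identity $e(a)=\hbar^{-1}\int_a^{a+\hbar}\bigl(e(y)-(a+\hbar-y)e'(y)\bigr)dy$, valid for $C^1$ functions $e$. It expresses $g$ and $\hbar g'$ as bounded combinations of finitely many integrals $\int e^{i\Psi(v,y)/\hbar}b(v,y)F(y)\,dy$ with fixed smooth amplitudes $b$. Each $F$ is supported within $\hbar$ of $[-1,1]\cap\supp m$ and is $O(\hbar^{s-1})$, so $\|F\|_2^2\le C\hbar^{s-1}$. The uncertainty principle gives $J\le C_H\hbar^{1+2\beta}\hbar^{s-1}$.
\end{proof}

\begin{proposition}\label{pr:energy}
For all $K\ge\ell$ and $h\in L^2(\br)$ we have $\E_K(h)\le C\|h\|^2$. If $h=0$ on $[-7K,7K]$, then $\E_K(h)\le\epsilon_K\|h\|^2$, where $\epsilon_K\to0$ as $K\to\infty$.
\end{proposition}

\begin{proof}
In both parts we apply the invariance of $P$ under dilation by $Kt$ and average over $t\in[1,2]$. The cutoff then becomes $\theta(ta)$. On $[-1,1]$ it equals $\sum_jc_j(t)e^{\pi ija}$ with $|c_j(t)|\le C(1+j^2)^{-1}$. By the triangle inequality, we may therefore replace it by a function $f$ independent of $t$, with $|f|\le\one_{[-1,1]}$, if we take the supremum over such $f$.

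Upper regularity gives $\int_{|\xi|\le R}|\widehat{f\,dm}|^2\le CR^{1-s}$ for all $R>0$. Hence
\[
\int|\widehat{\theta_K\,dm}(\xi)|^2\,dP(m)\le CK^{2s}\sup_{m,f}\int_1^2|\widehat{f\,dm}(Kt\xi)|^2\,dt\le CK^s|\xi|^{-s}.
\]
Also $\int|F|^2dm\le C(\|F\|_2^2+\|F'\|_2^2)$ for $m\in\M$. Thus
\[
\E_K(h)\le C\int(1+\xi^2)|\widehat\varphi(\xi)|^2|\xi|^{-s}|\widehat h(\xi)|^2\,d\xi\le C\|h\|^2,
\]
because $\widehat\varphi(0)=0$.

For the second assertion, suppose first that $h$ is supported in $[7KH,14KH]$ with $H\ge1$. Then $F=\varphi*h$ is supported in $[6KH,15KH]$, and
\[
\E_K(h)\le CK^{2s}\sup_{m,f}\int_1^2\!\!\int\Bigl|\int F(Kt(w-a))f(a)\,dm(a)\Bigr|^2dm(w)\,dt .
\]
Only $w\in[2H,16H]$ contributes. Let $\widetilde F(\lambda)=\int_0^\infty F(v)v^{-i\lambda}\,dv/v$. The Plancherel formula for the Mellin transform in $t$ gives
\begin{equation}\label{eq:mellin}
\E_K(h)\le CK^{2s}\sup_{m,f}\int|\widetilde F(\lambda)|^2N(\lambda)\,d\lambda .
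\end{equation}
Since $\int\varphi=0$, we have $F=G'$, where $G$ is supported in $[6KH,15KH]$ and $\|G\|_2\le C\|h\|$. The Mellin transforms of $vF'$ and $G/v$ are $i\lambda\widetilde F$ and $\widetilde F/(1+i\lambda)$. Applying the Plancherel formula to $F$ and to these two functions, we find
\[
\int|\widetilde F(\lambda)|^2\Bigl(1+\frac{\lambda^2}{(KH)^2}+\frac{(KH)^2}{1+\lambda^2}\Bigr)d\lambda\le\frac{C\|h\|^2}{KH}.
\]
For $|q|\le1$, the quantity $(R/K)^q$ is at most a constant times the bracket. Take $q=1-2s$ and $q=1-2s-2\beta$. Then Lemma \ref{lem:osc} and \eqref{eq:mellin} yield
\[
\E_K(h)\le\min(CH^{s-1},\,C_HK^{-2\beta})\|h\|^2 .
\]
The same proof applies on $-[7KH,14KH]$. Since $\E_K^{1/2}$ is a seminorm, we can sum the square roots of these bounds over $H=1,2,4,\dots$. The sum tends to zero as $K\to\infty$, by dominated convergence.
\end{proof}

\section{Random weights}\label{sec:random}

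We now construct a nonnegative weight on the frequencies whose effect is governed by a single quadratic term. For $y\in\bc^n$ let $e_0(y)=1$ and
\[
e_j(y)=\sum y_{i_1}\cdots y_{i_j}\,\overline{y_{i_{j+1}}\cdots y_{i_{2j}}},
\]
the sum being over all $2j$-tuples of distinct indices. The next lemma is a finite version of the expansion of a power in Wick polynomials.

\begin{lemma}\label{lem:pos}
Given $b,\kappa_0>0$, there are $\eta>0$ and real numbers $c_0=1$, $c_1\ge\kappa_0$, $c_2,\dots,c_d$ such that $\sum_{j=0}^dc_je_j(y)\ge0$ whenever $\sum|y_i|^2\le b$ and $\max|y_i|\le\eta$, for every $n$.
\end{lemma}

\begin{proof}
By scaling we may take $b=1/4$. Identify $\bc$ with $\br^2$. Let $Z$ be a centered Gaussian vector with covariance $\frac12I-\sum y_i\otimes y_i$, which lies between $\frac14I$ and $\frac12I$. Put $Y=\sum y_i$. For complex $z,w$,
\[
\tfrac12\bE(zZ+w\bar Z)^2=zw-\tfrac12\sum(zy_i+w\bar y_i)^2 .
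\]
Expanding logarithms, we get
\[
e^{zw}\prod_i(1+zy_i+w\bar y_i)=e^{\phi(z,w)}\,\bE\exp\bigl(z(Y+Z)+w\overline{(Y+Z)}\bigr),
\]
where $\phi$ is holomorphic and $O(\eta)$ on the unit bidisc. The coefficients of $z^dw^d$ on the two sides give
\[
\sum_{j=0}^d\frac{e_j(y)}{j!^2(d-j)!}=\frac{\bE|Y+Z|^{2d}}{d!^2}+O_d\bigl(\eta(1+|Y|)^{2d}\bigr).
\]
Since $\bE|Y+Z|^{2d}\gtrsim_d(1+|Y|)^{2d}$, this is positive for small $\eta$. Multiplying by $d!$ gives $c_0=1$ and $c_1=d$, and $d$ is arbitrary.
\end{proof}

\begin{lemma}\label{lem:chaos}
Fix $q\ge1$. Let $\zeta_1,\dots,\zeta_n$ be independent, centered and bounded uniformly in $n$. For $q$-tuples $\bi$ of distinct indices, let $B_\bi(x,y)$ be integral kernels on a measure space. Assume that the kernels and the total measure are bounded by a fixed power of $n$. For $S\subset\{1,\dots,q\}$ define the row and column sums
\[
\sup_{x,\,\bi_S}\sum_{\bi_{S^c}}\int|B_\bi(x,y)|\,dy,\qquad\sup_{y,\,\bi_{S^c}}\sum_{\bi_S}\int|B_\bi(x,y)|\,dx .
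\]
If their product is $O(n^{-c})$ for every $S$, then $\|\sum_\bi\zeta_{i_1}\cdots\zeta_{i_q}B_\bi\|\to0$ in probability.
\end{lemma}

\begin{proof}
Let $B^S$ be the block operator with rows indexed by $\bi_S$, columns indexed by $\bi_{S^c}$, and entries $B_\bi$ (zero if an index is repeated). For the Schatten norms with $2\le p<\infty$ one has
\[
\bE\Bigl\|\sum_\bi\zeta_{i_1}\cdots\zeta_{i_q}B_\bi\Bigr\|_p\lesssim_{p,q}\max_S\|B^S\|_p .
\]
This is the iterated noncommutative Khintchine inequality \cite{HP93}, \cite[\S9.8]{Pis03}, applied after decoupling \cite{PM95}, symmetrization and the contraction principle; see also \cite{BLNH25}. By Schur's test $\|B^S\|\lesssim n^{-c/2}$, and $\|B^S\|_2$ is at most a fixed power of $n$. Hence $\|B^S\|_p\le\|B^S\|^{1-2/p}\|B^S\|_2^{2/p}\to0$ if $p$ is large.
\end{proof}

Fix a real $u\in C(X)$ and numbers $0<\delta<1/2$, $K\ge\ell$, $L\ge8$. For the rest of this section, implied constants may depend on these data, and $r\to0$. Note that $r^{-s}\asymp n$. Let $\omega_i$ be independent variables equal to $1$ with probability $\delta$ and to $0$ otherwise. Put
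\[
\zeta_i=1-\omega_i/\delta,\qquad d\sigma_i(a)=u(x_i)\,\theta\Bigl(\frac{a-x_i}\rho\Bigr)d\mu(a),\qquad y_i(\xi)=r^{-s/2}\zeta_i\,\widehat{\sigma_i}(\xi).
\]
Then $\bE\zeta_i=0$, $\bE\zeta_i^2\le1/\delta$, $|\sigma_i|(\br)\lesssim1/n$ and $|y_i(\xi)|\lesssim n^{-1/2}$.

Let $d\nu_0=r^{1-s}|\widehat\varphi(r\xi)|^2d\xi$. For bounded $W$ define an operator $S[W]$ on $L^2(\mu)$ by
\[
\ip{S[W]g}{g}=\int W\,|\widehat{g\,d\mu}|^2\,d\nu_0 .
\]
If $W=\widehat\sigma$ for a finite measure $\sigma$, then $S[W]$ has the kernel
\begin{equation}\label{eq:kernel}
r^{-s}\int(\varphi*\varphi)\Bigl(\frac{x-y-a}r\Bigr)d\sigma(a).
\end{equation}
In particular $\|S[1]\|\le C$ by Schur's test. We write $Q_j=S[e_j(y(\cdot))]$.

Give the isometries $a\mapsto\pm a+z$ the measure $d\gamma=dz/r$, and put
\[
f_{i,\gamma}(x)=r^{-s}\int\varphi\Bigl(\frac{\gamma^{-1}x-a}r\Bigr)d\sigma_i(a).
\]
This function is supported in $B(\gamma x_i,2\rho)$ and bounded by $C\|u\|_\infty$. With $c$ from Lemma \ref{lem:count}, let
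\[
\Omega=\{\gamma:\dist(\gamma,\G)\le L\rho\}\cup\{\gamma:O_r(\gamma)>n^{-c}\}.
\]
This set has measure $O(1/r)$. Define operators from $L^2(\Omega)$ to $L^2(\mu)$ by
\[
M_ih=\int_\Omega h(\gamma)f_{i,\gamma}\,d\gamma,\qquad M=\sum_i\zeta_iM_i .
\]
For fixed $A$, any $t\in\br$ and any choice of signs,
\begin{equation}\label{eq:few}
\#\{i:\text{the map }a\mapsto\pm a+t\pm x_i\text{ is within }A\rho\text{ of }\Omega\}\lesssim n^{1-c}.
\end{equation}
Indeed, the first part of $\Omega$ accounts for $O(1)$ indices, and the second is handled by Lemma \ref{lem:count} and Markov's inequality.

\begin{proposition}\label{pr:random}
The following operators tend to zero in norm, in probability:
\[
Q_j\ \ (j\ge2\text{ fixed}),\qquad Q_1-MM^*,\qquad M^*M-(\bE\zeta_1^2)\sum_iM_i^*M_i .
\]
\end{proposition}

\begin{proof}
\emph{The higher terms.} Let $q=2j\ge4$. By \eqref{eq:kernel}, the coefficient of $\zeta_{i_1}\cdots\zeta_{i_q}$ in $Q_j$ has a kernel that is $O(n^{1-q/2})$ and is supported where $|x-y-\sum_k\pm x_{i_k}|\lesssim\rho$. The row sum for $S$ is therefore $O(n^{|S^c|-q/2})$, and Lemma \ref{lem:count} improves this by a factor $n^{-2c}$ if $|S^c|\ge2$. The same holds for the column sum, with $S$ in place of $S^c$. One of $S$ and $S^c$ has at least two elements, so Lemma \ref{lem:chaos} applies.

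\emph{The quadratic term.} We have $Q_1=\sum_{i\ne l}\zeta_i\zeta_lQ_{il}$. Writing out the convolution $\varphi*\varphi$ in \eqref{eq:kernel} in two ways gives
\begin{equation}\label{eq:two}
Q_{il}(x,y)=\int_{\rm translations}f_{i,\gamma}(x)f_{l,\gamma}(y)\,d\gamma=\int_{\rm reflections}f_{l,\gamma}(x)f_{i,\gamma}(y)\,d\gamma .
\end{equation}
Let $R_{il}$ be $Q_{il}$ minus the parts of both integrals that lie over $\Omega$. Then
\[
Q_1-MM^*=\sum_{i\ne l}\zeta_i\zeta_lR_{il}-\sum_i\zeta_i^2M_iM_i^* .
\]
The kernel of the last sum is supported where $|x-y|\le4\rho$, and it is $O(n^{1-c})$ by \eqref{eq:few}. Its norm is thus $O(n^{-c})$.

The kernel $R_{il}$ is $O(1)$ and is supported where $|x-y-x_i+x_l|\le4\rho$. For $S=\emptyset$ and $S=\{1,2\}$, one of the row and column sums is $O(n^{1-2c})$ and the other is $O(1/n)$.

For the other two sets $S$ the column sum is $O(1)$, and we must bound the row sum. Let $\tau$ be the translation with $\tau x_i=x$, and $\vartheta$ the reflection with $\vartheta x_l=x$. Then $y$ lies within $4\rho$ of $\tau x_l=\vartheta x_i$. Only isometries within $2\rho$ of $\tau$ or $\vartheta$ contribute to \eqref{eq:two}. If one of these two neighborhoods is contained in $\Omega$ and the other misses $\Omega$, then $R_{il}(x,y)=0$. So $R_{il}(x,y)\ne0$ implies that
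\begin{enumerate}
\item[(I)] both $\tau$ and $\vartheta$ are within $2\rho$ of $\Omega$, or
\item[(II)] both $\tau$ and $\vartheta$ are within $2\rho$ of the complement of $\Omega$.
\end{enumerate}
Fix $x$ and $i$, and hence $\tau$. By \eqref{eq:few} applied to $\vartheta$, case (I) occurs for $O(n^{1-c})$ indices $l$, each of which contributes $O(1/n)$. In case (II) there is $\gamma\notin\Omega$ within $2\rho$ of $\tau$, so the total contribution is at most a multiple of
\[
\sum_l\mu(B(\tau x_l,4\rho))\le O_r(\gamma)\le n^{-c}.
\]
If instead we fix $x$ and $l$, the same argument works with $\tau$ and $\vartheta$ exchanged. Lemma \ref{lem:chaos} now applies to $R_{il}$.

\emph{The Gram operator.} The kernel of $M_i^*M_l$ on $\Omega\times\Omega$ is $O(1/n)$ and is supported where $|\gamma x_i-\gamma'x_l|\le4\rho$. Given $i$, $l$ and one of $\gamma,\gamma'$, this confines the other isometry to a set of measure $O(1)$. Given $\gamma$ and one of $i,l$, by \eqref{eq:few} there are only $O(n^{1-c})$ values of the other index for which some $\gamma'\in\Omega$ is possible. The same holds with $\gamma$ and $\gamma'$ exchanged.

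For $\sum_{i\ne l}\zeta_i\zeta_lM_i^*M_l$, the row and column sums are therefore $O(n^{1-c})$ and $O(1/n)$ in some order when $|S|\ne1$, and both are $O(n^{-c})$ when $|S|=1$. For $\sum_i(\zeta_i^2-\bE\zeta_i^2)M_i^*M_i$ they are $O(1)$ and $O(1/n)$. Lemma \ref{lem:chaos} applies to both sums.
\end{proof}

\section{The correction theorem}\label{sec:main}

For a finite measure $\nu$, let $S_\nu$ be the operator on $L^2(\mu)$ with $\ip{S_\nu g}{g}=\int|\widehat{g\,d\mu}|^2d\nu$. For $\gamma\in\G$ let $V_\gamma g=p_\gamma\cdot(g\circ\gamma)$. This is a bounded operator on $L^2(\mu)$, and $V_{\rm id}=I$. For real $u\in L^2(\mu)$ define $A_u$ by
\[
\ip{A_ug}{g}=\sum_{\gamma\in\G}|\ip{V_\gamma g}{u}|^2 .
\]
Then $\|A_u-A_v\|\le C(\|u\|+\|v\|)\|u-v\|$. Call a function or subset of $X$ \emph{invariant} if it does not distinguish points of $X$ in the same orbit of the countable group generated by $\G$. Elements of this group outside $\G$ have null overlap. So every Borel set $D\subset X$ lies in an invariant Borel set of measure at most $C\mu(D)$.

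\begin{proposition}\label{pr:key}
For every real $u\in L^2(\mu)$ and $\epsilon>0$, there are a finite positive measure $\nu$ on $\br$ and an invariant Borel set $D\subset X$ such that
\[
\mu(D)\le\epsilon,\qquad\bigl\|\one_{X\setminus D}(S_\nu-A_u)\one_{X\setminus D}\bigr\|\le\epsilon .
\]
\end{proposition}

\begin{proof}
We may assume that $u$ is continuous, and we need not make $D$ invariant. Constants $C_u$ depend only on $\mu$ and $u$; in particular they do not depend on $\delta$, $K$ or $L$.

\emph{Step 1: three ranges of isometries.} Parametrize the isometries close to $\gamma_0\in\G$ by $\gamma(a)=\gamma_0(a+rt)$, so that $d\gamma=dt$. For small $r$, split $\Omega$ into the \emph{near} part, where $|t|\le7K$ for some $\gamma_0$, the \emph{middle} part, where $7K<|t|\le LK$, and the remaining \emph{far} part. Denote the restrictions of $M$ and $M_i$ by superscripts. Then
\[
MM^*=M^{\rm near}(M^{\rm near})^*+M^{\rm mid}(M^{\rm mid})^*+M^{\rm far}(M^{\rm far})^* .
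\]
If $h\in L^2[-LK,LK]$ is regarded as a function on the neighborhood of $\gamma_0$, then
\begin{equation}\label{eq:local}
(M_ih)\bigl(\gamma_0(x_i+rw)\bigr)=u(x_i)\,\bigl((\theta_Km_i)*\varphi*h\bigr)(w).
\end{equation}
Since $r^sn\to K^{-s}$, Lemma \ref{lem:sites} gives
\begin{equation}\label{eq:limit}
\sum_i\|M_ih\|^2=r^s\sum_iu(x_i)^2\int|(\theta_Km_i)*\varphi*h|^2\,dm_i^{\gamma_0}\longrightarrow\E_K(h)\int u^2p_{\gamma_0}\,d\mu .
\end{equation}
The kernels of these quadratic forms converge boundedly and pointwise on $[-LK,LK]^2$. Hence the convergence is uniform for $\|h\|\le1$. By Propositions \ref{pr:energy} and \ref{pr:random},
\begin{equation}\label{eq:mid}
\|M^{\rm mid}\|^2\le C_u\delta^{-1}\epsilon_K+o(1),
\end{equation}
where $o(1)$ tends to zero in probability.

For the far part, note that $\int|f_{i,\gamma'}(x)|\,d\gamma'\le C_uK$. So the row sums of the symmetric kernel of $\sum_iM_i^*M_i$ are at most $C_uK\,O_r(\gamma)$. By Schur's test and Proposition \ref{pr:random},
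\begin{equation}\label{eq:farbound}
\|M^{\rm far}\|^2\le C_u\delta^{-1}K\sup\{O_r(\gamma):\dist(\gamma,\G)\ge L\rho\}+o(1).
\end{equation}

\emph{Step 2: the holes.} The functions $M_i^{\rm near}h$ are supported in the sets $U_i=\bigcup_{\gamma_0\in\G}B(\gamma_0x_i,9\rho)$, and each point lies in at most $C$ of these sets. Put
\[
D_r=X\cap\bigcup_{\omega_i=1}U_i,\qquad N_r=\sum_iM_i^{\rm near}.
\]
Then $\bE\mu(D_r)\le C\delta$. The operator $N_r$ is not random, and it is compact from the fixed space $L^2(\G\times[-7K,7K])$ to $L^2(\mu)$. Bounded overlap, \eqref{eq:limit} and Proposition \ref{pr:energy} give $\|N_r\|\le C_u$ for small $r$. At a point outside $D_r$, only indices with $\zeta_i=1$ contribute to $M^{\rm near}h$. Therefore
\begin{equation}\label{eq:holes}
\one_{X\setminus D_r}M^{\rm near}=\one_{X\setminus D_r}N_r .
\end{equation}

Let $\delta$ and $\epsilon'>0$ be given. Choose $K$ so that the main term in \eqref{eq:mid} is less than $\epsilon'/4$. Then use Proposition \ref{pr:far} to choose $L$ so that the main term in \eqref{eq:farbound} is less than $\epsilon'/4$ for small $r$. The sum $\sum|y_i(\xi)|^2$ is bounded independently of $r$, $\xi$ and $\omega$, and $\max|y_i(\xi)|\to0$ uniformly. So Lemma \ref{lem:pos} provides fixed coefficients with $\|S[1]\|/c_1<\epsilon'/4$ such that, for small $r$,
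\[
d\nu_r=c_1^{-1}\sum_{j=0}^dc_je_j(y(\xi))\,d\nu_0(\xi)
\]
is a finite \emph{positive} measure. By Proposition \ref{pr:random}, $S_{\nu_r}=c_1^{-1}S[1]+MM^*+o(1)$. Together with \eqref{eq:holes} and Markov's inequality, this shows that for every small $r$ there is a realization with
\begin{equation}\label{eq:onescale}
\mu(D_r)\le C\delta,\qquad\bigl\|\one_{X\setminus D_r}(S_{\nu_r}-N_rN_r^*)\one_{X\setminus D_r}\bigr\|\le\epsilon' .
\end{equation}

\emph{Step 3: the weak limit.} For continuous $g$, \eqref{eq:local} gives
\[
(N_r^*g)(\gamma_0,t)=r^s\sum_iu(x_i)\int g\bigl(\gamma_0(x_i+rw)\bigr)\bigl((\theta_Km_i)*\varphi\bigr)(w-t)\,dm_i^{\gamma_0}(w).
\]
By Lemma \ref{lem:sites} this converges boundedly and pointwise to $\ip{V_{\gamma_0}g}{u}\,\Theta(t)$, where
\[
\Theta(t)=K^{-s}\iint\bigl((\theta_Km)*\varphi\bigr)(w-t)\,dm(w)\,dP(m)\qquad(|t|\le7K).
\]
Since the $N_r$ are uniformly bounded, $N_r^*$ converges strongly to an operator $N_0^*$ with $\|N_0\|\le C_u$ and $N_0N_0^*=\|\Theta\|_2^2A_u$. By \eqref{eq:phi},
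\[
\ip{\Theta}{\varphi_0}\ge C^{-1}K^{-s}\iint\theta_K\,dm\,dP(m).
\]
The right side is bounded below, so $\|\Theta\|_2\ge C^{-1}$ uniformly in $K$.

\emph{Step 4: averaging over scales.} The operators $Z_r=N_r-N_0$ are compact, $\|Z_r\|\le C_u$, and $Z_r^*\to0$ strongly. Hence $\|Z_r^*Z_{r'}\|\to0$ as $r\to0$ with $r'$ fixed. Given an integer $J$, choose small $r_1>\dots>r_J$ with $\|Z_{r_j}^*Z_{r_k}\|\le1/J$ for $j\ne k$. The row operator $(Z_{r_1},\dots,Z_{r_J})$ then has norm at most $C_u$. It follows that $\|\sum Z_{r_j}Z_{r_j}^*\|\le C_u$ and $\|\sum Z_{r_j}\|\le C_uJ^{1/2}$, and so
\[
\Bigl\|\frac1J\sum_jN_{r_j}N_{r_j}^*-N_0N_0^*\Bigr\|\le C_uJ^{-1/2}.
\]
Put $\nu=(J\|\Theta\|_2^2)^{-1}\sum_j\nu_{r_j}$ and $D=\bigcup_jD_{r_j}$. By \eqref{eq:onescale}, $\mu(D)\le CJ\delta$, and the norm in the statement is at most $C\epsilon'+C_uJ^{-1/2}$. The constants do not depend on $\delta$ or $K$. So it suffices to choose first $J$ large, and then $\delta$ and $\epsilon'$ small.
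\end{proof}

\begin{theorem}\label{th:main}
Let $0<s<1$, and let $\mu$ be an $s$-regular measure on $\br$ with support $X$. Suppose that the sceneries of $\mu$ converge and that $\mu$ has finitely many symmetries. Then for every $\epsilon>0$ there is a Borel function $\psi:X\to(0,1]$ such that
\[
\mu\{\psi\ne1\}<\epsilon\quad\text{and}\quad\psi\,d\mu\text{ has a Fourier frame.}
\]
If the identity is the only symmetry, then $\psi$ can be chosen so that $\psi\,d\mu$ has a frame measure with bounds $1-\epsilon$ and $1+\epsilon$.
\end{theorem}

\begin{proof}
Let $(u_j)_{j\ge1}$ be an orthonormal basis of $L^2(\mu)$ consisting of real functions. Let $\eta>0$ be small and $\eta_j=2^{-j}\eta$. We construct invariant functions $1=\chi_0\ge\chi_1\ge\cdots$, each with a positive lower bound.

Given $\chi_{j-1}$, put $v_j=u_j/\chi_{j-1}$. Proposition \ref{pr:key} gives $\nu_j$ and an invariant set $D_j$ such that, with $R_j=S_{\nu_j}-A_{v_j}$,
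\[
\mu(D_j)\le\eta_j,\qquad\|\one_{X\setminus D_j}R_j\one_{X\setminus D_j}\|\le\eta_j,\qquad\int_{D_j}u_i^2\,d\mu\le\eta_j^2\quad(i\le j).
\]
Choose $t_j\in(0,1)$ with $3t_j\|R_j\|\le\eta_j$, and set $\chi_j=\chi_{j-1}(\one_{X\setminus D_j}+t_j\one_{D_j})$.

The limit $\chi=\lim\chi_j$ is invariant and equals $1$ outside $\bigcup D_j$. It is positive almost everywhere by the Borel--Cantelli lemma. Since $\chi\le1$, and $\chi\le t_j$ on $D_j$, we have $\|\chi R_j\chi\|\le2\eta_j$. Invariance gives $\chi A_{v_j}\chi=A_{\chi v_j}$. Finally, $\chi/\chi_{j-1}$ takes values in $[0,1]$ and equals $1$ outside $\bigcup_{k\ge j}D_k$, so $\|\chi v_j-u_j\|\le2\eta_j$. Altogether,
\[
\|\chi S_{\nu_j}\chi-A_{u_j}\|\le C\eta_j .
\]
Let $\nu=\sum_j\nu_j$. Summing over $j$ and using Parseval's identity, we obtain
\[
\Bigl|\int|\widehat{\chi g\,d\mu}|^2\,d\nu-\sum_{\gamma\in\G}\|V_\gamma g\|^2\Bigr|\le C\eta\|g\|^2\qquad(g\in L^2(\mu)).
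\]
The sum over $\G$ lies between $\|g\|^2$ and $C\|g\|^2$, and equals $\|g\|^2$ if $\G=\{{\rm id}\}$.

Put $\psi=\chi^2$, redefined on the null set where it vanishes. For $f\in L^2(\psi\,d\mu)$, the function $g=\chi f$ has the same norm in $L^2(\mu)$, and $f\psi\,d\mu=\chi g\,d\mu$. Thus, for small $\eta$, $\nu$ is a frame measure for $\psi\,d\mu$ with the stated bounds. It is $\sigma$-finite by Proposition 2.1 of \cite{DHW14}, and Remark \ref{rm:disc} gives a Fourier frame.
\end{proof}

\begin{corollary}\label{cor:subset}
Under the same hypotheses, for every $\epsilon>0$ there is a compact set $E\subset X$ with $\mu(X\setminus E)<\epsilon$ such that $\mu|_E$ has a Fourier frame.
\end{corollary}

\begin{proof}
Restrict $\psi\,d\mu$ to a large compact subset of $\{\psi=1\}$.
\end{proof}

\section{Nonlinear iterated function systems}\label{sec:examples}

We now verify the two hypotheses of Theorem \ref{th:main} for the examples in the introduction, and then turn to the middle-third Cantor measure.

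\begin{definition}
Let $I_1,\dots,I_k$, $k\ge2$, be disjoint compact intervals. Let $T$ be a $C^{1+\alpha}$ map near their union, with $T'>0$, such that each $T(I_j)$ is the convex hull of a union of some of the intervals. Assume that the resulting subshift is mixing, and that an iterate of $T$ is expanding on
\[
X=\bigcap_{n\ge0}T^{-n}(I_1\cup\dots\cup I_k).
\]
We call $X$ a \emph{regular Cantor set}. It is \emph{analytic} if $T$ is real analytic. It is \emph{non-lattice} if the numbers $\log(T^n)'(x)$, where $T^nx=x$, do not lie in a discrete subgroup of $\br$.
\end{definition}

It is standard that the dimension $s$ of $X$ lies in $(0,1)$, that the normalized Hausdorff measure $\mu$ on $X$ is $s$-regular, and that $\mu(TA)=\int_A(T')^sd\mu$ for $A\subset X\cap I_j$. Passing to an iterate, we assume that $T'>1$ on $X$.

\begin{proposition}\label{pr:renewal}
If $X$ is non-lattice, then the sceneries of $\mu$ converge.
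\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:scen} for Lipschitz $f>0$. Lalley's renewal theorem \cite[Theorem 1]{Lal89} (see also \cite{KK12} for the form of the constant) states that, as $a\to\infty$,
\[
e^{-sa}\sum_{n\ge0}\ \sum_{T^nx=y}f(x)\,\one\{\log(T^n)'(x)\le a\}\longrightarrow w(y)\int f\,d\mu
\]
uniformly in $y\in X$. Here $w$ is continuous, positive and independent of $f$. Hence, for each $y$, the measures
\[
\pi_{y,r}=\sum_{n\ge0}\ \sum_{T^nx=y}f(x)\,(T^n)'(x)^{-s}\,\delta_{\log(r(T^n)'(x))}
\]
converge vaguely as $r\to0$ to $\bigl(s\,w(y)\int f\,d\mu\bigr)\,dt$, and they are locally bounded uniformly in $y$.

Fix a large $A$ and let $r<e^{-A}$. For each $x\in X$ there is exactly one $n$ such that $y=T^nx$ and $t=\log(r(T^n)'(x))$ satisfy $-A-\log T'(y)\le t<-A$. For fixed $R$, the distortion of $T^n$ on $B(x,Rr)$ is $1+O((Re^{-A})^\alpha)$. So the distance in $\M$ between $\mu_{x,r}$ and $\mu_{y,e^t}$ tends to zero as $A\to\infty$, uniformly in $x$ and $r$. Changing variables from $x$ to $y$, we find that $\int f(x)\Phi(\mu_{x,r})\,d\mu(x)$ equals
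\[
\iint_{-A-\log T'(y)\le t<-A}\Phi(\mu_{y,e^t})\,d\pi_{y,r}(t)\,d\mu(y)
\]
up to an error that tends to zero as $A\to\infty$, uniformly in $r$. As $r\to0$, this expression tends to $\int f\,d\mu$ times a number that depends only on $A$ and $\Phi$. Thus the limit in \eqref{eq:scen} exists and has the form $P(\Phi)\int f\,d\mu$, where $P$ is a positive functional with $P(1)=1$.
\end{proof}

The next lemma is a rigidity argument at density points, in the spirit of \cite{EKM10}. Let $\tau_{x,n}$ be the inverse branch of $T^n$ that takes $T^nx$ to $x$, defined on the interval $I_j$ containing $T^nx$.

\begin{lemma}\label{lem:rigid}
Let $X$ be analytic. There is a finite set $\mathcal F$ of analytic maps, each defined on some $I_j$, with the following property. If $\gamma$ is a real M\"obius map with $\mu(X\cap\gamma^{-1}X)>0$, then there are $x\in X\cap\gamma^{-1}X$, $h\in\mathcal F$ and infinitely many $n$ such that
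\[
T^{m}\circ\gamma\circ\tau_{x,n}=h\quad\text{for some }m=m(n).
\]
Moreover, $h$ maps $X\cap I_j$ into $X$.
\end{lemma}

\begin{proof}
Choose $x$ so that $x$ is a density point of $X\cap\gamma^{-1}X$, and $\gamma x$ is a density point of $X\cap\gamma X$. For large $n$, take the largest $m$ for which the derivative of $h_n=T^m\gamma\tau_{x,n}$ at $T^nx$ has modulus at most a small constant depending only on $T$. By bounded distortion, $h_n$ is holomorphic and bounded on a fixed complex neighborhood of $I_j$, and $|h_n'|$ is bounded above and below there. These bounds depend only on $T$. By the choice of $x$, the sets
\begin{equation}\label{eq:bad}
(X\cap I_j)\setminus h_n^{-1}X\qquad\text{and}\qquad(X\cap h_n(I_j))\setminus h_n(X\cap I_j)
\end{equation}
have measures tending to zero.

Let $\mathcal F$ consist of all maps with these bounds, real on $I_j$, for which both sets \eqref{eq:bad} have measure less than $\eta$. We claim that $\mathcal F$ is finite if $\eta$ is small. If not, Montel's theorem gives distinct $h,\tilde h\in\mathcal F$ for which $g=\tilde h^{-1}h$ is arbitrarily $C^1$-close to the identity near $I_j$. The map $g$ sends $X\cap I_j$ into itself, apart from a set of measure at most $C\eta$. Given $J$, if $\eta$ is small and the maps are close enough, then $y,gy,\dots,g^Jy$ all lie in $X$ for a set of $y$ of positive measure.

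If $gy\ne y$, these points form a monotone sequence with gaps between $d$ and $2d$, for some small $d>0$. Regularity then gives $Jd^s\le C(Jd)^s$, which is false for large $J$. So $g$ is the identity on a set of positive measure, and hence everywhere. This contradiction proves the claim.

Some $h\in\mathcal F$ therefore equals $h_n$ for infinitely many $n$. For this $h$ the first set in \eqref{eq:bad} is null and relatively open in $X$, so it is empty.
\end{proof}

\begin{theorem}\label{th:examples}
Let $X$ be one of the following sets.
\begin{enumerate}
\item The set of continued fractions $[0;a_1,a_2,\dots]$ with all $a_i\in\mathcal A$, where $\mathcal A$ is a finite set of at least two positive integers.
\item The limit set, assumed to lie in $\br$, of a Schottky group $\Gamma\subset PSL_2(\br)$ of rank at least two.
\item The image of a non-lattice analytic regular Cantor set $X_0$ under $\iota_p(x)=1/(p-x)$, where $p$ lies outside the convex hull of $X_0$ and outside a countable set depending on $X_0$.
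\end{enumerate}
Then the normalized Hausdorff measure $\mu$ on $X$ satisfies the hypotheses of Theorem \ref{th:main}. In particular, for every $\epsilon>0$ there is a measure equivalent to $\mu$, and equal to $\mu$ outside a set of measure less than $\epsilon$, which has a Fourier frame.
\end{theorem}

\begin{proof}
In case (1) take for $T$ the square of the Gauss map, and put $\Gamma=PSL_2(\bz)$. In case (2) take the Bowen--Series map, on the convex hulls of the cylinders of a sufficiently high level. In both cases $X$ is an analytic regular Cantor set and the branches of $T$ belong to $\Gamma$.

To see that $X$ is non-lattice, take two inverse branches $g,g_1$ of iterates of $T$ that map some $I_j$ into itself and have no common fixed point. Diagonalize $g$, with eigenvalues $\lambda^{\pm1}$, $\lambda>1$. The trace of $g^ng_1$ is $a\lambda^n+d\lambda^{-n}$, where $a,d$ are the diagonal entries of $g_1$. Here $ad\ne1$, and we may choose the sign so that $a>0$. The trace also equals $\lambda_n+\lambda_n^{-1}$, where $\lambda_n^2$ is the multiplier of a periodic orbit. In the lattice case the sequence $\lambda_n/\lambda^n$, which tends to $a$, would be eventually constant. This would force $d=1/a$. So $X$ is non-lattice, and Proposition \ref{pr:renewal} applies.

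Now let $\gamma\in\G$ and apply Lemma \ref{lem:rigid}. It shows that $\gamma$ lies in one of finitely many double cosets $\Gamma h\Gamma$. Take two large indices $n<n'$ from the lemma, and put $g=\tau_{x,n'}\tau_{x,n}^{-1}$. Then $g\in\Gamma$ is hyperbolic and $\gamma g\gamma^{-1}\in\Gamma$. The attracting fixed point of $g$ lies in $\tau_{x,n}(X\cap I_j)$, a relatively open subset of $X$ which $\gamma$ maps into $X$.

In case (1), $\gamma(a)=\pm a+z$ takes the two fixed points of $g$ to those of $\gamma g\gamma^{-1}$. Each pair consists of conjugate quadratic irrationals and has a rational sum, so $z$ is rational. If $q$ is its denominator, then $\gamma$ is given by a primitive integer matrix of determinant $\pm q^2$. This determinant depends only on the double coset. Thus $q$ is bounded, and $|z|\le2$, so $\G$ is finite.

In case (2), the closed set $X\cap\gamma^{-1}X$ is $g$-invariant and contains a neighborhood in $X$ of the attracting fixed point of $g$. It is therefore all of $X$. An isometry that maps a compact set into itself maps it onto itself, so $\G$ has at most two elements.

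In case (3), $X$ is non-lattice because $\iota_p$ conjugates its dynamics to that of $X_0$. By Lemma \ref{lem:rigid}, only countably many M\"obius maps $\gamma'$ have $\mathcal H^s(X_0\cap\gamma'^{-1}X_0)>0$. If $\gamma\ne{\rm id}$ is a symmetry of $\mu$, then $\iota_p^{-1}\gamma\iota_p$ is one of them and fixes $p$. A M\"obius map other than the identity has at most two fixed points. So $\G=\{{\rm id}\}$ for all but countably many $p$.
\end{proof}

Some hypothesis is needed in Theorem \ref{th:main}, as the last theorem shows. For $\mu_3$ itself the result is in \cite{DLT26,FSW26,FW26}. We use the trigonometric obstruction found there, and add the observation that a measurable set is almost unchanged when late digits are flipped.

\begin{theorem}\label{th:cantor}
No nonzero finite measure that is absolutely continuous with respect to the middle-third Cantor measure $\mu_3$ has a frame measure.
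\end{theorem}

\begin{proof}
Suppose that $\psi\,d\mu_3$ has a frame measure $\nu$. Choose a set $E$ of positive measure on which $\psi$ is bounded above and below. Then $\nu$ is a frame measure for $\mu_3|_E$, with some bounds $A,B$.

Write $x=\sum_j2\varepsilon_j3^{-j}$ with $\varepsilon_j\in\{0,1\}$, and put $r_j=(-1)^{\varepsilon_j}$. Let $f_k$ be the indicator of the largest subset of $E$ that is invariant under flipping $\varepsilon_{k-1}$ and $\varepsilon_k$. Approximating $E$ by finite unions of cylinders shows that $f_k\to\one_E$ in $L^2(\mu_3)$. We abbreviate $\widehat{f\,d\mu_3}$ to $\widehat f$ and put $a=2\pi\xi3^{-k}$. Independence of the digits gives a function $F_k\ge0$ with
\[
|\widehat{f_k}|=|\cos a\cos3a|F_k,\quad|\widehat{r_kf_k}|=|\sin a\cos3a|F_k,\quad|\widehat{r_{k-1}r_kf_k}|=|\sin a\sin3a|F_k .
\]
Let $0<\eta\le1/6$. If $|\cos a|\le\eta$, then $|\cos3a|\le3\eta\le6\eta|\sin3a|$. Hence, for all $\xi$,
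\[
|\widehat{r_kf_k}|\le6\eta\,|\widehat{r_{k-1}r_kf_k}|+\min(\eta^{-1},|\tan a|)\,|\widehat{f_k}| .
\]
By the upper frame bound, $\widehat{f_k}\to\widehat{\one_E}$ in $L^2(\nu)$. Also $\tan a\to0$ for each $\xi$. So the last term tends to zero in $L^2(\nu)$. Taking norms and letting $k\to\infty$, we get $\sqrt A\le6\eta\sqrt B$, which is false for small $\eta$.
\end{proof}

\end{document}
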